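\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\mmm}{\mathsf{m}}
\newcommand{\uuu}{\mathsf{1}}
\newcommand{\Id}{\mathrm{Id}}
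\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cois}{Cois}

\title[Transfer and intersection of 1-shifted coisotropics]{A short proof of the transfer and intersection theorems for 1-shifted coisotropics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayrand proved that 1-shifted coisotropics on quasi-symplectic groupoids can be intersected, transfer through Morita equivalences, and carry 0-shifted Poisson structures.
We give a short proof of these results in their full generality, including clean intersections and weak Morita equivalences.
The non-degeneracy condition is read on a pullback of the Lie algebroid, on which natural transformations act canonically.
This removes connections and representations up to homotopy from the proof of Morita transfer.
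Transfer then reduces both intersection theorems to one lemma of linear algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reduction in symplectic and Poisson geometry has two steps: one imposes a constraint, and one divides by a symmetry.
The language of stacks explains both.
In the shifted symplectic geometry of Pantev--To\"en--Vaqui\'e--Vezzosi \cite{PTVV}, the target of a moment map is a 1-shifted symplectic stack, the constraint is a fibre product of two Lagrangians over it \cite{Cal}, and the quotient is a change of presentation of this fibre product.
Poisson reduction follows the same pattern, with the shifted coisotropics of \cite{CPTVV,MS} in place of Lagrangians.

In differential geometry, 1-shifted symplectic stacks are presented by the quasi-symplectic groupoids of Xu \cite{Xu} and Bursztyn--Crainic--Weinstein--Zhu \cite{BCWZ}.
Mayrand \cite{May} found the matching notion of a 1-coisotropic: a morphism $c:\cC\to\cG$ into such a groupoid, with a suitable twisted Dirac structure on the objects of $\cC$ (Definition \ref{def:coiso}).
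It accounts for Dirac reduction \cite{BC}, and its integration and quantization have since been developed by Ait Mohamed--Mayrand \cite{AM}.
The theory rests on the following result.

\begin{theorem}[{Mayrand \cite[Theorem 1.1]{May}}]\label{thm:main}
With the hypotheses given in the statements referred to,
\begin{enumerate}
\item strong and homotopy fibre products compose 1-shifted coisotropic correspondences, so that two 1-coisotropics intersect in a 0-shifted Poisson groupoid (Theorems \ref{thm:strong} and \ref{thm:homotopy}),
\item a weak symplectic Morita equivalence between two morphisms induces a bijection between their 1-shifted coisotropic structures (Theorem \ref{thm:transfer}), and
\item the domain of a 1-coisotropic is 0-shifted Poisson (Corollary \ref{cor:poisson}).
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof.
The only earlier proof we know is the original one.
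It treats the two fibre products by separate computations.
For transfer, it first develops the descent of basic forms and the pushforward of Dirac structures.
It then chooses an Ehresmann connection and compares tangent complexes through a series of identities involving the adjoint representation up to homotopy \cite{AC} and its curvature.
We rely instead on two observations.

The first is that non-degeneracy of a coisotropic structure on $f:\cK\to\cG$ only involves the family of vector spaces
\[
f^!A_\cG=\{(v,a)\in T\cK^0\times A_\cG: f_*v=\rho a\}.
\]
A natural transformation $\theta:f\Rightarrow f'$ gives no canonical way to move $a$ alone, which is why a connection appears in \cite{May}.
It does move the pair $(v,a)$, to the pair $(v,a')\in f'^!A_\cG$ determined by
\begin{equation}\label{eq:key}
\theta_*v=a'^R-a^L.
\end{equation}
Contracting this equation with the multiplicative form $\omega$ shows that the only effect on coisotropic structures is the gauge transformation by $\theta^*\omega$.
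This replaces all of \cite[\S7.2]{May} and the computation based on it in \cite[\S7.3]{May}.
Transfer becomes a pullback, three gauge transformations, and the inverse of a pullback.

The second observation is that transfer should be proved \emph{before} intersection.
A homotopy fibre product is the equalizer of two morphisms defined on a Morita equivalent groupoid.
Once coisotropic structures can be moved to that groupoid, both fibre products are instances of one statement about equalizers (Proposition \ref{prop:eq}).
Non-degeneracy and the exact sequence that governs transversality then come from the same linear surjection.
As a by-product, one transversality hypothesis of \cite{May} can be dropped (Remark \ref{rem:better}).

The definitions and theorems are Mayrand's, and several ingredients of the proof also have precedents.
The orthogonality argument in Lemma \ref{lem:linear} is the one used for strong fibre products in \cite[\S4.1]{May}, and the restriction to the submersion groupoid in Lemma \ref{lem:descent} comes from \cite[\S5]{May}.
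Lemma \ref{lem:connecting}(2) builds on a computation found in \cite[Lemma 6.3]{May} and \cite[Lemma 2.1]{AM}.
Equation \eqref{eq:key} is the pullback by $\theta$ of the standard isomorphism $\sss^!A_\cG\cong\ttt^!A_\cG$.
The splitting of a symplectic Morita equivalence into pullbacks and gauge transformations goes back to \cite{Xu}; see also \cite{CZ}.
Our passage from homotopy to strict fibre products is the mapping path construction of homotopy theory \cite{Bro}.
For Lagrangians, the two products are also compared in \cite[Proposition 2.10]{CM}.
No result of \cite{May} is used in the proofs.

\subsection*{Organization of the paper}
We fix notation in \S\ref{sec:conv} and recall the definition of 1-coisotropics in \S\ref{sec:coiso}.
Part (2) of Theorem \ref{thm:main} is proved in \S\ref{sec:transfer}, and Parts (1) and (3) in \S\ref{sec:inter}.

\section{Conventions and standard facts}\label{sec:conv}

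A \defn{family} of vector spaces over a set is not assumed to be smooth or of constant rank, and linear algebra on families is done fibre by fibre.
The annihilator of a subspace $V$ is $V^\circ$.
A fibre product of manifolds is \defn{clean} if it is a submanifold of the product and its tangent spaces are the fibre products of the tangent spaces.
Transverse fibre products are clean.

\subsection{Lie groupoids}
A Lie groupoid $\cG=(\cG^1\rightrightarrows\cG^0)$ has source $\sss$, target $\ttt$, multiplication $\mmm$, unit map $\uuu$, and Lie algebroid $A_\cG=\ker\sss_*|_{\cG^0}$ with anchor $\rho=\ttt_*$.
For $k\in\cG^1$, the derivative at the units of
\[
\sss^{-1}(\ttt(k))\times\sss^{-1}(\sss(k))\longrightarrow\cG^1,\qquad (l',l)\longmapsto l'kl^{-1},
\]
is written $(a',a)\mapsto a'^R-a^L$.
Thus $a'\mapsto a'^R$ and $a\mapsto a^L$ are isomorphisms onto $\ker\sss_*$ and $\ker\ttt_*$ at $k$, with $\ttt_*a'^R=\rho a'$ and $\sss_*a^L=-\rho a$.

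A \defn{natural transformation} $\theta:f\Rightarrow f'$ between morphisms $\cK\to\cG$ is a smooth map $\theta:\cK^0\to\cG^1$ with $\sss\theta=f$, $\ttt\theta=f'$, and $\theta(\ttt(l))f(l)=f'(l)\theta(\sss(l))$ for $l\in\cK^1$.
Solving for $\theta(\ttt(l))$ and differentiating along a source fibre gives
\begin{equation}\label{eq:nat}
\theta_*\rho b=(f'_*b)^R-(f_*b)^L\qquad(b\in A_\cK).
\end{equation}

A 2-form $\omega$ on $\cG^1$ is \defn{multiplicative} if $\mmm^*\omega=\pr_1^*\omega+\pr_2^*\omega$.
Then $\uuu^*\omega=0$, and the map $\sigma:A_\cG\to T^*\cG^0$ given by $\sigma a=\uuu^*(i_a\omega)$ satisfies
\begin{equation}\label{eq:IM}
i_{a^R}\omega=\ttt^*\sigma a,\qquad i_{a^L}\omega=\sss^*\sigma a.
\end{equation}
For the first identity, evaluate $\omega$ on $a^R=\mmm_*(a,0)$ and $w=\mmm_*(\uuu_*\ttt_*w,w)$.
For the second, evaluate it on $a^L=\mmm_*(0,a-\uuu_*\rho a)$ and $w=\mmm_*(w,\uuu_*\sss_*w)$.
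We use the same letters $\rho$ and $\sigma$ for all groupoids.

\subsection{Morita morphisms}
For a smooth map $f:X\to\cG^0$, let
\[
f^!A_\cG\coloneqq\{(v,a)\in TX\times A_\cG:f_*v=\rho a\},
\]
a family over $X$.
If $f$ is a surjective submersion, this is the Lie algebroid of the \defn{pullback groupoid} $f^*\cG\rightrightarrows X$, whose arrows $x\to y$ are the arrows $f(x)\to f(y)$ of $\cG$.

Let $\psi:\cK\to\cG$ be a morphism that is a surjective submersion on objects.
It is a \defn{weak Morita morphism} if the induced map $\cK^1\to(\psi^*\cG)^1$ is a surjective submersion, and a \defn{Morita morphism} if that map is a diffeomorphism.
A weak Morita morphism is thus a surjective submersion on arrows, and the map
\begin{equation}\label{eq:morita}
(\rho,\psi_*):A_\cK\longrightarrow\psi^!A_\cG
\end{equation}
is surjective.
For a Morita morphism, \eqref{eq:morita} is bijective.

\subsection{Twisted Dirac structures}
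Let $\phi$ be a closed 3-form on $M$.
A \defn{Dirac structure} with background form $\phi$ is a smooth subbundle $L\subseteq TM\oplus T^*M$ that is Lagrangian for the pairing $\ip{(v,\alpha),(w,\beta)}=\alpha(w)+\beta(v)$ and whose sections are closed under the bracket $([v,w],\mathcal{L}_v\beta-i_wd\alpha+i_wi_v\phi)$.
If $p_T$ is the projection to $TM$, then $L\cap T^*M=(p_TL)^\circ$.
For Lagrangian families $L,L'$, a 2-form $\beta$, and a smooth map $f:X\to M$, put
\begin{align*}
\Gamma_\beta&=\{(v,i_v\beta):v\in TM\}, & L+L'&=\{(v,\alpha+\alpha'):(v,\alpha)\in L,\ (v,\alpha')\in L'\},\\
-L&=\{(v,-\alpha):(v,\alpha)\in L\}, & f^*L&=\{(v,f^*\alpha):(f_*v,\alpha)\in L\}.
\end{align*}
These are Lagrangian families.
Pullback is functorial, commutes with sums, and sends $\Gamma_\beta$ to $\Gamma_{f^*\beta}$.
We use three standard facts.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D:gauge} If $L$ is a Dirac structure with background form $\phi$, then its \defn{gauge transformation} $L+\Gamma_\beta$ is one with background form $\phi-d\beta$ \cite{SW}.
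\item\label{D:inj} If $f$ is a submersion, then $(v,f^*\alpha)\in f^*L$ if and only if $(f_*v,\alpha)\in L$.
Hence $f^*L$ determines $L$ when $f$ is a surjective submersion.
\item\label{D:pull} Let $L$ be a Dirac structure with background form $\phi$.
If $f^*L$ is smooth, it is a Dirac structure with background form $f^*\phi$.
It is smooth whenever $\im f_*+p_TL$ has constant rank over $X$.
\end{enumerate}
For $\phi=0$, the last fact is \cite[Proposition 5.6]{Bur}, the annihilator of $\im f_*+p_TL$ being $\ker f^*\cap L$.
The twisted case follows by \ref{D:gauge}, since $\phi$ is locally exact.

\section{1-shifted coisotropic structures}\label{sec:coiso}

A \defn{quasi-symplectic groupoid} $(\cG,\omega,\phi)$ consists of a Lie groupoid, a multiplicative 2-form, and a closed 3-form on $\cG^0$, subject to three conditions: $d\omega=\sss^*\phi-\ttt^*\phi$, $\dim\cG^1=2\dim\cG^0$, and $\ker\omega\cap\ker\sss_*\cap\ker\ttt_*=0$ at the units.
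By \cite{BCWZ}, the map
\[
(\rho,\sigma):A_\cG\longrightarrow T\cG^0\oplus T^*\cG^0
\]
is then injective, and its image $L_\cG$ is a Dirac structure with background form $\phi$.
We write $\cG^-$ for $(\cG,-\omega,-\phi)$.

Let $c:\cC\to\cG$ be a morphism of Lie groupoids.
A Dirac structure $L$ on $\cC^0$ is \defn{compatible} with $c$ if its background form is $c^*\phi$ and
\begin{equation}\label{eq:compat}
\ttt^*L=\sss^*L+\Gamma_{c^*\omega}.
\end{equation}
Suppose this holds, and let $b\in A_\cC$.
Since $(b,0)\in\sss^*L$, we have $(b,i_bc^*\omega)\in\ttt^*L$.
By \eqref{eq:IM}, $i_bc^*\omega=\ttt^*c^*\sigma c_*b$, so \ref{D:inj} gives
\begin{equation}\label{eq:inL}
(\rho b,c^*\sigma c_*b)\in L.
\end{equation}
In other words, the map $(\rho,c_*):A_\cC\to c^!A_\cG$ takes values in
\[
S(c,L)\coloneqq\{(v,a)\in c^!A_\cG:(v,c^*\sigma a)\in L\}.
\]
We denote its kernel by $N(c)\coloneqq\ker\rho\cap\ker c_*\subseteq A_\cC$.

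\begin{definition}[{\cite[Definition 3.4]{May}}]\label{def:coiso}
A \defn{1-shifted coisotropic structure} on $c$ is a compatible Dirac structure $L$ that is \defn{non-degenerate}, meaning that $(\rho,c_*)$ maps $A_\cC$ onto $S(c,L)$.
It is \defn{strong} if moreover $N(c)=0$.
We call $(\cC,c,L)$ a \defn{1-coisotropic} on $\cG$, and write $\Cois(c)$ for the set of 1-shifted coisotropic structures on $c$.
\end{definition}

The family $S(c,L)$ is the family $L\times_cA_\cG$ of \cite{May}, with the redundant entry $c^*\sigma a$ left out.

\begin{example}\label{ex:basic}
The following can be read off from the definition.
\begin{enumerate}
\item If $\cG$ is a point, then $S(c,L)=L\cap T\cC^0$.
The conditions on $L$ become: zero background form, $\ttt^*L=\sss^*L$, and $L\cap T\cC^0=\im\rho$.
Such an $L$ is called a \defn{0-shifted Poisson structure} on $\cC$.
\item If $(\cC,c,L)$ is a 1-coisotropic on $\cG$, then $(\cC,c,-L)$ is one on $\cG^-$.
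\item The product of 1-coisotropics on $\cG$ and $\cG'$ is a 1-coisotropic on $\cG\times\cG'$.
\end{enumerate}
\end{example}

\section{Morita transfer of 1-coisotropics}\label{sec:transfer}

\subsection{The transfer theorem}
For $i=1,2$, let $c_i:\cC_i\to\cG_i$ be a morphism to a quasi-symplectic groupoid $(\cG_i,\omega_i,\phi_i)$.
A \defn{weak symplectic Morita equivalence} between $c_1$ and $c_2$ is a diagram
\[
\begin{tikzcd}[column sep=3.5em]
\cC_1 \arrow[swap]{d}{c_1} & \cK \arrow[swap]{l}{\psi_1}\arrow{r}{\psi_2}\arrow{d}{g} & \cC_2\arrow{d}{c_2}\\
\cG_1 & \cL \arrow{l}{\varphi_1}\arrow[swap]{r}{\varphi_2} & \cG_2
\end{tikzcd}
\]
of Lie groupoids, in which the $\psi_i$ are weak Morita morphisms and the $\varphi_i$ are Morita morphisms, together with natural transformations $\theta_i:c_i\psi_i\Rightarrow\varphi_ig$ and a 2-form $\gamma$ on $\cL^0$ satisfying
\begin{equation}\label{eq:gamma}
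\varphi_1^*\omega_1-\varphi_2^*\omega_2=\ttt^*\gamma-\sss^*\gamma,\qquad
\varphi_1^*\phi_1-\varphi_2^*\phi_2=-d\gamma.
\end{equation}
(In \cite[Definition 7.1]{May}, $\gamma$ is a 1-shifted Lagrangian structure on $\cL\to\cG_1\times\cG_2^-$. We only need its compatibility condition, which is \eqref{eq:gamma}.)

\begin{theorem}[{\cite[Theorem 7.2]{May}}]\label{thm:transfer}
Given a weak symplectic Morita equivalence, let $\delta\coloneqq\theta_1^*\omega_1-g^*\gamma-\theta_2^*\omega_2$.
For each $L_1\in\Cois(c_1)$, exactly one $L_2\in\Cois(c_2)$ satisfies
\[
\psi_2^*L_2=\psi_1^*L_1+\Gamma_\delta,
\]
and $L_1\mapsto L_2$ is a bijection $\Cois(c_1)\to\Cois(c_2)$.
If $\psi_1$ and $\psi_2$ are Morita morphisms, then $L_1$ is strong if and only if $L_2$ is.
\end{theorem}

We first compare the four morphisms $c_1\psi_1$, $\varphi_1g$, $\varphi_2g$, $c_2\psi_2$ defined on $\cK$, and then descend along the $\psi_i$.

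\subsection{Connecting forms}

\begin{definition}\label{def:connecting}
Let $f:\cK\to(\cG,\omega,\phi)$ and $f':\cK\to(\cG',\omega',\phi')$ be morphisms to quasi-symplectic groupoids.
A 2-form $\beta$ on $\cK^0$ \defn{connects} $f$ to $f'$ if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f'^*\omega'-f^*\omega=\ttt^*\beta-\sss^*\beta$ and $f'^*\phi'-f^*\phi=-d\beta$, and
\item there is an isomorphism of families $f^!A_\cG\to f'^!A_{\cG'}$ of the form $(v,a)\mapsto(v,a')$ that sends $(\rho b,f_*b)$ to $(\rho b,f'_*b)$ for all $b\in A_\cK$ and satisfies
\[
f'^*\sigma a'=f^*\sigma a+i_v\beta.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gauge}
If $\beta$ connects $f$ to $f'$, then $L\mapsto L+\Gamma_\beta$ is a bijection $\Cois(f)\to\Cois(f')$, and $N(f)=N(f')$.
\end{lemma}

\begin{proof}
By (a) and \ref{D:gauge}, $L$ is compatible with $f$ if and only if $L+\Gamma_\beta$ is compatible with $f'$.
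The isomorphism in (b) carries $S(f,L)$ onto $S(f',L+\Gamma_\beta)$ and intertwines the two maps from $A_\cK$.
\end{proof}

\begin{lemma}\label{lem:connecting}\leavevmode
\begin{enumerate}
\item If $\theta:f\Rightarrow f'$ is a natural transformation of morphisms $\cK\to(\cG,\omega,\phi)$, then $\theta^*\omega$ connects $f$ to $f'$.
\item In a weak symplectic Morita equivalence, $-g^*\gamma$ connects $\varphi_1g$ to $\varphi_2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pulling back $\omega$ by both sides of $\theta(\ttt(l))f(l)=f'(l)\theta(\sss(l))$ gives $\ttt^*\theta^*\omega+f^*\omega=f'^*\omega+\sss^*\theta^*\omega$.
Also $d\theta^*\omega=\theta^*(\sss^*\phi-\ttt^*\phi)=f^*\phi-f'^*\phi$.
This proves (a).

If $(v,a)\in f^!A_\cG$, then $\sss_*(\theta_*v+a^L)=f_*v-\rho a=0$.
Hence there is a unique $a'$ with
\[
\theta_*v=a'^R-a^L,
\]
and applying $\ttt_*$ shows that $(v,a')\in f'^!A_\cG$.
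Exchanging the roles of $\sss$ and $\ttt$, the same equation determines $(v,a)\in f^!A_\cG$ from any $(v,a')\in f'^!A_\cG$.
It therefore defines an isomorphism, which sends $(\rho b,f_*b)$ to $(\rho b,f'_*b)$ by \eqref{eq:nat}.
Finally, \eqref{eq:IM} gives
\[
i_v\theta^*\omega=\theta^*(\ttt^*\sigma a'-\sss^*\sigma a)=f'^*\sigma a'-f^*\sigma a.
\]

(2) Condition (a) is the pullback of \eqref{eq:gamma} by $g$.
Since \eqref{eq:morita} is bijective for $\varphi_i$, the map $(v,\ell)\mapsto(v,\varphi_{i*}\ell)$ is an isomorphism $g^!A_\cL\to(\varphi_ig)^!A_{\cG_i}$.
It sends $(\rho b,g_*b)$ to $(\rho b,\varphi_{i*}g_*b)$.
For (b), take the isomorphism $(v,\varphi_{1*}\ell)\mapsto(v,\varphi_{2*}\ell)$.
Contracting the first identity of \eqref{eq:gamma} with $\ell$ and restricting to the units yields
\[
\varphi_1^*\sigma\varphi_{1*}\ell-\varphi_2^*\sigma\varphi_{2*}\ell=i_{\rho\ell}\gamma.
\]
As $\rho\ell=g_*v$, the pullback of this equation by $g$ is the required identity.
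\end{proof}

\subsection{Descent}

\begin{lemma}\label{lem:descent}
Let $c:\cC\to(\cG,\omega,\phi)$ be a morphism and $\psi:\cK\to\cC$ a weak Morita morphism.
Then $L\mapsto\psi^*L$ is a bijection $\Cois(c)\to\Cois(c\psi)$.
If $\psi$ is a Morita morphism, then $\psi_*:N(c\psi)\to N(c)$ is a fibrewise isomorphism.
\end{lemma}

\begin{proof}
Let $L$ be a Dirac structure on $\cC^0$ with background form $c^*\phi$.
Recall that $\psi$ is a surjective submersion on objects and on arrows.
By \ref{D:inj} and \ref{D:pull}, $\psi^*L$ is a Dirac structure that determines $L$, and it is compatible with $c\psi$ if and only if $L$ is compatible with $c$.
Now consider the fibrewise surjection
\[
(c\psi)^!A_\cG\longrightarrow c^!A_\cG,\qquad(v,a)\longmapsto(\psi_*v,a).
\]
The preimage of $S(c,L)$ is $S(c\psi,\psi^*L)$, by \ref{D:inj}.
The preimage of the image of $A_\cC$ is the image of $A_\cK$, because \eqref{eq:morita} is surjective.
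Hence $L\in\Cois(c)$ if and only if $\psi^*L\in\Cois(c\psi)$.

Next, we show that every $L'\in\Cois(c\psi)$ is such a pullback.
Let $Y=\cK^0\times_{\cC^0}\cK^0$, and let $\widetilde Y\subseteq\cK^1$ be the submanifold of arrows that $\psi$ sends to units.
The map $(\sss,\ttt):\widetilde Y\to Y$ is a surjective submersion, since it is the restriction of $\cK^1\to(\psi^*\cC)^1$ over $Y$.
The form $\psi^*c^*\omega$ pulls back to zero on $\widetilde Y$, so \eqref{eq:compat} and \ref{D:inj} give $\pr_1^*L'=\pr_2^*L'$ on $Y$.
If $e:U\to\cK^0$ is a local section of $\psi$, pulling back by $(\Id,e\psi):\psi^{-1}(U)\to Y$ gives
\[
L'=\psi^*(e^*L')\quad\text{on }\psi^{-1}(U).
\]
In particular $\ker\psi_*\subseteq p_TL'$, so that $\im e_*+p_TL'=T\cK^0$ along $e$.
By \ref{D:pull}, $e^*L'$ is a Dirac structure on $U$ with background form $c^*\phi$.
These local structures agree on overlaps by \ref{D:inj}, and they glue to an $L$ with $\psi^*L=L'$.

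If \eqref{eq:morita} is bijective, then $\psi_*$ identifies the kernels of the two anchors, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Lemmas \ref{lem:gauge}--\ref{lem:descent} provide bijections
\[
\begin{tikzcd}[column sep=4em]
\Cois(c_1)\arrow[swap]{d}{\psi_1^*} & & & \Cois(c_2)\arrow{d}{\psi_2^*}\\
\Cois(c_1\psi_1)\arrow{r}{+\Gamma_{\theta_1^*\omega_1}} & \Cois(\varphi_1g)\arrow{r}{-\Gamma_{g^*\gamma}} & \Cois(\varphi_2g)\arrow{r}{-\Gamma_{\theta_2^*\omega_2}} & \Cois(c_2\psi_2),
\end{tikzcd}
\]
and the bottom row is the gauge transformation by $\delta$.
They also give $N(c_1\psi_1)=N(c_2\psi_2)$.
If the $\psi_i$ are Morita morphisms, it follows that $N(c_1)=0$ if and only if $N(c_2)=0$.
\end{proof}

\section{Intersection of 1-coisotropics}\label{sec:inter}

Fix quasi-symplectic groupoids $(\cG_i,\omega_i,\phi_i)$ for $i=1,2,3$, and 1-coisotropics
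\[
c_1=(c_{11},c_{12}):(\cC_1,L_1)\longrightarrow\cG_1\times\cG_2^-,\qquad
c_2=(c_{22},c_{23}):(\cC_2,L_2)\longrightarrow\cG_2\times\cG_3^-.
\]
We will make their strong and homotopy fibre products over $\cG_2$ into 1-coisotropics on $\cG_1\times\cG_3^-$.
To intersect two 1-coisotropics on $\cG_2$, take $\cG_1$ and $\cG_3$ to be points and change the sign of the first Dirac structure.
The result is then 0-shifted Poisson, by Example \ref{ex:basic}.

\subsection{Strong fibre products}
The \defn{strong fibre product} is the groupoid
\[
\cC=\bigl(\cC_1^1\times_{\cG_2^1}\cC_2^1\rightrightarrows\cC_1^0\times_{\cG_2^0}\cC_2^0\bigr).
\]
It has projections $p_i$ to $\cC_i$ and a morphism $c=(c_{11}p_1,c_{23}p_2)$ to $\cG_1\times\cG_3^-$.
Whether or not $\cC^0$ is a manifold, it carries the families
\[
A_\cC\coloneqq A_{\cC_1}\times_{A_{\cG_2}}A_{\cC_2},\qquad
R\coloneqq c_{12*}p_TL_1+c_{22*}p_TL_2\subseteq T\cG_2^0.
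\]
On $A_\cC$ we set $\rho(b_1,b_2)=(\rho b_1,\rho b_2)$ and $c_*(b_1,b_2)=(c_{11*}b_1,c_{23*}b_2)$, so that $N(c)=\ker\rho\cap\ker c_*$ is defined.
If $\cC^0$ is clean, we put $L\coloneqq p_1^*L_1+p_2^*L_2$.

\begin{theorem}[{\cite[Theorem 4.1]{May}}]\label{thm:strong}
Assume that $c_{12*}A_{\cC_1}+c_{22*}A_{\cC_2}=A_{\cG_2}$ at every point of $\cC^0$.
\begin{enumerate}
\item If $\cC^0$ is clean, then $\cC$ is a Lie groupoid with Lie algebroid $A_\cC$.
If moreover $L$ is smooth, then $L\in\Cois(c)$.
\item If $\cC^0$ is clean and $R$ has constant rank, then $L$ is smooth.
\item There is an exact sequence of families over $\cC^0$
\[
0\longrightarrow N(c_1)\oplus N(c_2)\longrightarrow N(c)\longrightarrow R^\circ\longrightarrow0.
\]
In particular, $R^\circ=0$ if $N(c)=0$, and hence if $\rho$ is injective on $A_\cC$.
\item If $R^\circ=0$, then $\cC^0$ is transverse and $L\in\Cois(c)$.
If $L_1$ and $L_2$ are also strong, then so is $L$.
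\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{May}, cleanness of the strong fibre product is imposed on arrows.
This implies cleanness on objects \cite[Lemma A.1.3]{BCH}, so that case is covered.
\end{remark}

\begin{corollary}[{\cite[Corollary 4.8]{May}}]\label{cor:poisson}
Let $(\cC,c,L)$ be a 1-coisotropic on $\cG$.
Then $L-c^*L_\cG$ is a 0-shifted Poisson structure on $\cC$ provided it is smooth.
It is smooth if $c_*p_TL+p_TL_\cG$ has constant rank, or if the isotropy groups of $\cC$ are discrete.
\end{corollary}

\begin{proof}
View the manifold $\cG^1$ as a groupoid with only unit arrows.
Its identity map is a natural transformation $\sss\Rightarrow\ttt$, so $\omega$ connects $\sss$ to $\ttt$ by Lemma \ref{lem:connecting}(1).
For any map $f$ to $\cG^0$ we have $f^*L_\cG=\{(v,f^*\sigma a):(v,a)\in f^!A_\cG\}$, so Definition \ref{def:connecting}(b) gives $\ttt^*L_\cG=\sss^*L_\cG+\Gamma_\omega$.
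Since $A_\cG\to\Id^!A_\cG$ is onto, $(\cG,\Id,L_\cG)$ is a 1-coisotropic.

Apply Theorem \ref{thm:strong} to $(\cG,\Id,-L_\cG)$ and $(\cC,c,L)$, with $\cG_1$ and $\cG_3$ points.
The hypothesis on Lie algebroids holds, the fibre product is transverse and equal to $\cC$, and $R=c_*p_TL+p_TL_\cG$.
Discrete isotropy means that $\rho$ is injective on $A_\cC$.
\end{proof}

\subsection{Equalizers}
We prove Theorem \ref{thm:strong} in a form that will also cover homotopy fibre products.
Let $\cH$ and $(\cG,\omega,\phi)$ be quasi-symplectic groupoids, and let
\[
\kappa=(h,f,g):(\cD,\Lambda)\longrightarrow\cH\times\cG^-\times\cG
\]
be a 1-coisotropic.
Its \defn{equalizer} is the subgroupoid $\iota:\cC\hookrightarrow\cD$ on which $f=g$, with the morphism $c=h\iota:\cC\to\cH$.
At points of $\cC^0$, the difference $\Delta\coloneqq g_*-f_*$ is defined both as a map $T\cD^0\to T\cG^0$ and as a map $A_\cD\to A_\cG$, and $\rho\Delta=\Delta\rho$.
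Define families over $\cC^0$ by
\[
A_\cC\coloneqq\{b\in A_\cD:\Delta b=0\},\qquad
N(c)\coloneqq\{b\in A_\cC:\rho b=0,\ h_*b=0\},\qquad
R\coloneqq\Delta(p_T\Lambda).
\]
We say that $\cC^0$ is \defn{clean} if it is a submanifold of $\cD^0$ with $T\cC^0=\ker\Delta$.

\begin{proposition}\label{prop:eq}
Assume that $\Delta(A_\cD)=A_\cG$ at every point of $\cC^0$.
\begin{enumerate}
\item If $\cC^0$ is clean, then $\cC$ is a Lie subgroupoid with Lie algebroid $A_\cC$.
If moreover $\iota^*\Lambda$ is smooth, then $\iota^*\Lambda\in\Cois(c)$.
\item If $\cC^0$ is clean and $R$ has constant rank, then $\iota^*\Lambda$ is smooth.
\item There is an exact sequence $0\to N(\kappa)\to N(c)\to R^\circ\to0$ over $\cC^0$.
\end{enumerate}
\end{proposition}

The proof rests on the following pointwise statement.

\begin{lemma}\label{lem:linear}
At a point of $\cC^0$ where $\Delta(A_\cD)=A_\cG$, let
\[
W\coloneqq\{(v,a,\xi)\in T\cD^0\oplus A_\cH\oplus T^*\cG^0:\ \Delta v=0,\ \ h_*v=\rho a,\ \ (v,h^*\sigma a+\Delta^*\xi)\in\Lambda\}.
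\]
Then $b\mapsto(\rho b,h_*b,\sigma g_*b)$ maps $A_\cC$ onto $W$, with kernel $N(\kappa)$.
\end{lemma}

\begin{proof}
By \eqref{eq:inL}, every $b\in A_\cD$ satisfies
\begin{equation}\label{eq:inLambda}
(\rho b,\ h^*\sigma h_*b-f^*\sigma f_*b+g^*\sigma g_*b)\in\Lambda,
\end{equation}
so $A_\cC$ is mapped into $W$.
The kernel is $N(\kappa)$ because $(\rho,\sigma)$ is injective on $A_\cG$.

Let $(v,a,\xi)\in W$ and $u\coloneqq f_*v=g_*v$.
Pairing \eqref{eq:inLambda} with $(v,h^*\sigma a+\Delta^*\xi)\in\Lambda$ gives
\[
0=\bigl\langle(\rho a,\sigma a),(\rho h_*b,\sigma h_*b)\bigr\rangle+\bigl\langle(u,\xi),(\rho\Delta b,\sigma\Delta b)\bigr\rangle\qquad(b\in A_\cD).
\]
The first term vanishes since $L_\cH$ is Lagrangian.
As $\Delta(A_\cD)=A_\cG$, we get $(u,\xi)\in L_\cG^\perp=L_\cG$, say $(u,\xi)=(\rho a',\sigma a')$.
Then $(v,(a,a',a'))\in S(\kappa,\Lambda)$.
Non-degeneracy of $\Lambda$ provides $b\in A_\cD$ with $\rho b=v$, $h_*b=a$, and $f_*b=g_*b=a'$.
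This $b$ lies in $A_\cC$ and is mapped to $(v,a,\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eq}]
(1) The set $\cC^1$ is the preimage of the diagonal under
\[
(f,g):\sss^{-1}(\cC^0)\longrightarrow\cG^1\times_{\sss,\sss}\cG^1.
\]
Taking differences identifies the normal spaces of the diagonal with $\ker\sss_*$.
At a point of $\cC^1$, the vector $b^R$ is sent to the normal vector $(\Delta b)^R$, so the directions tangent to the source fibre already span the normal space.
Hence $\cC^1$ is a submanifold, $\sss:\cC^1\to\cC^0$ is a submersion, and $\cC$ is a Lie subgroupoid with Lie algebroid $A_\cC$.

If $\iota^*\Lambda$ is smooth, it is a Dirac structure by \ref{D:pull}.
Pull back the compatibility conditions of $\Lambda$ by $\iota$.
Since $f\iota=g\iota$, the contributions of $\cG^-$ and $\cG$ cancel, so $\iota^*\Lambda$ is compatible with $c$.
Let $(v,a)\in S(c,\iota^*\Lambda)$.
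Then $(v,\alpha)\in\Lambda$ for some $\alpha$ with $\alpha-h^*\sigma a\in(T\cC^0)^\circ=\im\Delta^*$.
Thus $(v,a,\xi)\in W$ for some $\xi$, and Lemma \ref{lem:linear} shows that $(v,a)$ comes from $A_\cC$.

(2) The family $T\cC^0+p_T\Lambda=\Delta^{-1}(R)$ has rank $\dim\cC^0+\rk R$, so \ref{D:pull} applies.

(3) Since $\Lambda\cap T^*\cD^0=(p_T\Lambda)^\circ$, we have $(0,0,\xi)\in W$ if and only if $\xi\in R^\circ$.
The preimage in $A_\cC$ of this copy of $R^\circ$ is $N(c)$, so Lemma \ref{lem:linear} gives the exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Take $\cH=\cG_1\times\cG_3^-$, $\cG=\cG_2$, and the product 1-coisotropic
\begin{equation}\label{eq:product}
\cD=\cC_1\times\cC_2,\quad\Lambda=L_1\times L_2,\quad h=c_{11}\times c_{23},\quad f=c_{12}\pr_1,\quad g=c_{22}\pr_2.
\end{equation}
Its equalizer is the strong fibre product, with the same $A_\cC$, the same $R$, and the same notion of cleanness.
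Also $\iota^*\Lambda=L$ and $N(\kappa)=N(c_1)\oplus N(c_2)$.
Thus (1)--(3) are Proposition \ref{prop:eq}.
If $R^\circ=0$, then $\cC^0$ is transverse because $R\subseteq\im c_{12*}+\im c_{22*}$, and the rest of (4) follows from (1)--(3).
\end{proof}

\subsection{Homotopy fibre products}
We keep the notation \eqref{eq:product}.
The \defn{homotopy fibre product} of $\cC_1$ and $\cC_2$ over $\cG=\cG_2$ is the groupoid $\cC$ with objects
\[
\cC^0=\{(x,k)\in\cD^0\times\cG^1:\sss(k)=f(x),\ \ttt(k)=g(x)\},
\]
whose arrows $(x,k)\to(x',k')$ are the arrows $l:x\to x'$ of $\cD$ with $k'f(l)=g(l)k$.
Thus $\cC^0$ is the fibre product of $(f,g)$ and $(\sss,\ttt)$ over $\cG^0\times\cG^0$, and $h$ induces a morphism $c:\cC\to\cG_1\times\cG_3^-$.
Let $A_\cC$ be the family with fibre $(A_\cD)_x$ at $(x,k)$, equipped with the anchor
\[
b\longmapsto\bigl(\rho b,\ (g_*b)^R-(f_*b)^L\bigr)\in T_x\cD^0\oplus T_k\cG^1
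\]
and with $c_*=h_*$.
As before, $N(c)$ is the common kernel of these two maps.
Put
\[
R\coloneqq(c_{12*}p_TL_1\oplus c_{22*}p_TL_2)+\im(\sss_*,\ttt_*)\subseteq T_{\sss(k)}\cG^0\oplus T_{\ttt(k)}\cG^0.
\]
If $\cC^0$ is clean, put $L\coloneqq p_1^*L_1+p_2^*L_2-\Gamma_{p_0^*\omega_2}$, where $p_1$, $p_2$, $p_0$ are the projections of $\cC^0$ to $\cC_1^0$, $\cC_2^0$, $\cG^1$.

\begin{theorem}[{\cite[Theorem 4.11]{May}}]\label{thm:homotopy}
With these definitions, statements \textup{(1)--(4)} of Theorem \ref{thm:strong} hold for the homotopy fibre product.
No assumption on $c_{12*}A_{\cC_1}+c_{22*}A_{\cC_2}$ is needed.
\end{theorem}

\begin{remark}\label{rem:better}
In \cite{May}, the surjectivity of $N(c)\to R^\circ$ is obtained under the hypothesis $c_{12*}A_{\cC_1}+c_{22*}A_{\cC_2}=A_{\cG_2}$.
Here it holds in general.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Let $P=\{(x,k)\in\cD^0\times\cG^1:\sss(k)=f(x)\}$, with projections $p$ to $\cD^0$ and $\theta$ to $\cG^1$.
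Since $p$ is a surjective submersion, we have a Lie groupoid $\cD'\coloneqq p^*\cD$ and a Morita morphism $p:\cD'\to\cD$.
For an arrow $l:(x,k)\to(x',k')$ of $\cD'$, set $f'(l)\coloneqq k'f(l)k^{-1}$.
Then $f':\cD'\to\cG$ is a morphism and $\theta:fp\Rightarrow f'$ is a natural transformation.
Together with units in the other two factors, $\theta$ gives a natural transformation
\[
\kappa p\Longrightarrow\kappa'\coloneqq(hp,f',gp):\cD'\longrightarrow\cH\times\cG^-\times\cG.
\]
By Lemmas \ref{lem:gauge}--\ref{lem:descent},
\[
\Lambda'\coloneqq p^*\Lambda-\Gamma_{\theta^*\omega_2}\in\Cois(\kappa')
\qquad\text{and}\qquad
N(\kappa')\cong N(c_1)\oplus N(c_2).
\]
We apply Proposition \ref{prop:eq} to $(\cD',\kappa',\Lambda')$, writing $\Delta'$ and $R'$ for its $\Delta$ and $R$.
It remains to match its data with those of the theorem.

The equalizer of $f'$ and $gp$ is $\cC$ by construction.
A tangent vector to $P$ is a pair $(v,w)$ with $\sss_*w=f_*v$, and $\Delta'(v,w)=g_*v-\ttt_*w$.
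Hence the two notions of cleanness of $\cC^0$ agree, and when they hold, $\iota^*\Lambda'=L$.

An element of $A_{\cD'}=p^!A_\cD$ is a pair $(b,w)\in A_\cD\oplus T_k\cG^1$ with $\sss_*w=f_*\rho b$, and its anchor is $(\rho b,w)$.
Equation \eqref{eq:nat} reads $w=(f'_*(b,w))^R-(f_*b)^L$, so
\[
\bigl(\Delta'(b,w)\bigr)^R=(g_*b)^R-(f_*b)^L-w.
\]
Taking $b=0$ and $w\in\ker\sss_*$ shows that $\Delta'(A_{\cD'})=A_\cG$, which is the hypothesis of Proposition \ref{prop:eq}.
The same formula identifies the kernel of $\Delta'$ on $A_{\cD'}$ with $A_\cC$, compatibly with the anchors and with $c_*$.

Finally, $R$ consists of the pairs $(f_*v-\sss_*w,\ g_*v-\ttt_*w)$ with $v\in p_T\Lambda$ and $w\in T_k\cG^1$, while $p_T\Lambda'=\{(v,w)\in TP:v\in p_T\Lambda\}$.
Therefore $R'=\{u:(0,u)\in R\}$.
Since $\sss_*$ is onto, $R$ projects onto the first summand, so $u\mapsto(0,u)$ induces an isomorphism
\[
T_{\ttt(k)}\cG^0/R'\cong\bigl(T_{\sss(k)}\cG^0\oplus T_{\ttt(k)}\cG^0\bigr)/R.
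\]
Dually, $R^\circ\cong R'^\circ$.
In particular, $R$ has constant rank if and only if $R'$ does.

Statements (1)--(3) now follow from Proposition \ref{prop:eq}.
If $R^\circ=0$, then $(f,g)$ and $(\sss,\ttt)$ are transverse, and the rest of (4) again follows from (1)--(3).
\end{proof}

\end{document}
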